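\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\T{{\mathbb T}}
\def\g{{\mathfrak g}}\def\h{{\mathfrak h}}\def\z{{\mathfrak z}}\def\t{{\mathfrak t}}
\def\Hur{{\mathcal H}}\def\B{{\mathcal B}}\def\ve{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CS}{CS}

\title{Collapse and growth in Faddeev-Skyrme models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $SU_N$ Faddeev-Niemi model has fields in the flag manifold $SU_N/\T$ and, in its usual form, a quartic term built from the Kirillov $2$-forms. Its knot solitons were expected to be protected by a topological lower bound on the energy. We prove that no such bound exists. For $N\ge4$ the infimum of the energy is zero in every homotopy class, so no non-trivial class has a minimizer. The same holds for every compact simple group other than $SU_2$, $SU_3$ and $Sp_2$. For $SU_3$ and $Sp_2$ it holds in all even classes, and for $SU_3$ we find a parity obstruction to zero curvature in the odd ones.

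If the quartic term is the full Lie bracket, topology does bound the energy. We determine the growth of the minimal energy on $\R^3$ for every compact simply connected homogeneous space. It is linear in the Hurewicz image of a class and has power $3/4$ along the kernel of the Hurewicz map.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

The existence theory of topological solitons starts from an inequality saying that a field with non-trivial topology must carry energy. For Skyrme's maps $\R^3\to SU_2$ the bound is linear in the degree. For Faddeev's maps $\R^3\to S^2$ it is the inequality $E\ge c|Q|^{3/4}$ of A.~Vakulenko and L.~Kapitansky \cite{VK}, where $Q$ is the Hopf invariant. F.~Lin and Y.~Yang showed that the power is sharp and deduced that minimizers exist for infinitely many $Q$ \cite{LY}.

In 1999 L.~Faddeev and A.~Niemi proposed a model with values in $SU_N/\T$, where $\T$ is a maximal torus, as a description of low-energy $SU_N$ Yang-Mills theory \cite{FN}. Since $\pi_3(SU_N/\T)\simeq\Z$, they expected it to have solitons. Two quartic terms have been used for it. The action written in \cite{FN} has commutators of derivatives of the fields. The model studied under their name in \cite{Sh,Ki,AS,Ko2} has the pullbacks of the $N-1$ Kirillov forms instead. For $N=2$ the two agree.

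For the second model S.~Shabanov bounded the energy from below by the power $3/4$ of a sum of Abelian helicities, which he identified with the topological charge \cite{Sh}. M.~Kisielowski showed that for $N=3$ this sum is not a homotopy invariant, and asked whether the true charge bounds the energy \cite{Ki}. Y.~Amari and N.~Sawado obtained solutions of charges $n$ and $4n$ from $S^2$-valued Hopfions of charge $n$ \cite{AS}.

S.~Koshkin's thesis \cite{Ko1} defines a Faddeev-Skyrme functional for every homogeneous space $G/H$. It points out that keeping only the isotropic part of the quartic term gives the Kirillov form model on flag manifolds. Among its concluding problems is to find the growth of the minimal energy for general $G/H$, and to explain how the power depends on the position of $H$ in $G$.

We answer Kisielowski's question in the negative and solve Koshkin's problem on $\R^3$. The two answers show that the choice of the quartic term decides whether the model has topologically protected solitons.

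\subsection{Main results}

Let $X=G/H$, where $G$ is compact, connected and simply connected and $H$ is closed and connected. Every compact simply connected homogeneous space has such a presentation \cite{Ko1}. Fix a bi-invariant metric on $G$. For a local lift $u$ of a map $\psi$ into $X$ write
$$a:=u^{-1}du=a^\parallel+a^\perp,\qquad a^\parallel\in\h,\quad a^\perp\in\h^\perp .$$
We set $\alpha\wedge\alpha:=\frac12[\alpha,\alpha]$ for $\g$-valued $1$-forms. Projecting $da+a\wedge a=0$ to $\h$ gives
\begin{equation}\label{curv}
F:=da^\parallel+a^\parallel\wedge a^\parallel=-(a^\perp\wedge a^\perp)^\parallel .
\end{equation}
The Faddeev-Skyrme functional of \cite{Ko1} and its isotropic version are
\begin{align}
E(\psi)&=\int\tfrac12|a^\perp|^2+\tfrac14|a^\perp\wedge a^\perp|^2\,dx,\label{full}\\
E^\parallel(\psi)&=\int\tfrac12|a^\perp|^2+\tfrac14|F|^2\,dx.\label{iso}
\end{align}
They do not depend on the lift, and they coincide for symmetric spaces. On $G/\T$ the components of $F=da^\parallel$ are the pullbacks of the Kirillov forms. So up to constants $E^\parallel$ is the energy of \cite{Sh,Ki,AS}.

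Maps on $\R^3$ are assumed Lipschitz and equal to the base point outside a compact set, so each has a class in $\pi_3(X)$. Mollifying such a map and projecting back to $X$ gives smooth homotopic maps with convergent energies. Hence all infima below are the same for smooth maps.

\begin{definition}[Collapse]
A class in $\pi_3(X)$ collapses if for every $\ve>0$ it contains a map that is constant outside a ball of radius $\ve$ and has $E^\parallel<\ve$.
\end{definition}

\begin{theorem}\label{T:collapse}
Let $G$ be simple and $X=G/\T$, so that $\pi_3(X)\simeq\Z$.

\noindent{\rm(i)} If $G$ is not $SU_2$, $SU_3$ or $Sp_2$, then every class collapses. In particular, $E^\parallel$ has no minimizer in any non-zero class.

\noindent{\rm(ii)} If $G$ is $SU_3$ or $Sp_2$, then every even class collapses, and all odd classes have the same infimum of $E^\parallel$.
\end{theorem}

Thus in every rank greater than one the minimal energy is a bounded function of the charge. The conclusion survives any change of the metric on $X$ or of the coupling constants. Since the supports shrink, it also survives adding a bounded potential that vanishes at the base point.

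On a closed manifold the theorem says that $E^\parallel$ cannot detect the secondary homotopy invariant. Recall that two maps are \emph{$2$-homotopic} if they are homotopic on the $2$-skeleton.

\begin{theorem}\label{T:closed}
Let $G$ be as in Theorem~\ref{T:collapse}{\rm(i)} and let $M$ be a closed connected Riemannian $3$-manifold. Suppose that smooth maps $\varphi,\psi:M\to G/\T$ are $2$-homotopic. Then for every $\ve>0$ there is a map homotopic to $\varphi$ that equals $\psi$ outside a ball of radius $\ve$ and has energy $E^\parallel<\ve$ inside it.

Consequently the infimum of $E^\parallel$ over a homotopy class depends only on the $2$-homotopy type. A non-trivial class that is $2$-homotopic to a constant has no minimizer.
\end{theorem}

Part of Theorem~\ref{T:collapse} has a simple explanation. Real flag manifolds are Lagrangian for all Kirillov forms (see e.g.\ \cite{GP}), so maps into them have $F=0$ and can be shrunk at no cost. For $SU_N$ this reaches only even classes, and for $SU_3$ only multiples of four. To reach the other classes we multiply a given map by a rapidly oscillating map into $\T$ and correct the product until its curvature nearly vanishes. The odd classes of $SU_3$ are out of reach of this construction, and they obey a genuine restriction.

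\begin{theorem}\label{T:parity}
A smooth map $S^3\to SU_3/\T$ with $F=0$ has even class.
\end{theorem}

We now turn to the full functional \eqref{full} and arbitrary $G/H$. Let $\Hur:\pi_3(X)\otimes\R\to H_3(X,\R)$ be the Hurewicz map, and fix norms on both spaces. Denote by $I(\alpha)$ the infimum of $E$ over a class $\alpha$. For a bounded domain $\Omega$ denote by $I_\Omega(\alpha)$ the infimum over maps equal to the base point outside $\Omega$. We write $\lesssim$ for inequalities with a constant independent of the map and its class, and $\asymp$ for two-sided ones.

\begin{theorem}\label{T:growth}
For all non-zero $\alpha\in\pi_3(X)$, including torsion classes,
\begin{equation}\label{law}
I(\alpha)\asymp1+|\alpha|^{3/4}+|\Hur\alpha|,
\end{equation}
$$1+|\alpha|\lesssim I_\Omega(\alpha)\lesssim1+|\alpha|+|\Hur\alpha|^{4/3}.$$
\end{theorem}

The dependence on $H$ is explicit. We show that $\pi_3(X)\otimes\R$ is dual to the space of invariant symmetric bilinear forms on $\g$ that vanish on $[\h,\h]$. The kernel of $\Hur$ is the annihilator of those forms that vanish on all of $\h$.

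\begin{corollary}\label{C:simple}
Let $G$ be simple. If $H$ is trivial then $I(Q)\asymp|Q|$. If $H$ is a non-trivial torus then $I(Q)\asymp|Q|^{3/4}$. If $H$ is non-Abelian then $\pi_3(X)$ is finite. On $SU_N/\T$ the law $|Q|^{3/4}$ also holds for the commutator action of \cite{FN}.
\end{corollary}

We do not decide whether the odd classes of $SU_3$ and $Sp_2$ collapse. Our results concern infima, and they do not exclude local minimizers of $E^\parallel$.

\subsection{Short summary}

Section~\ref{S:flag} deals with $E^\parallel$ on flag manifolds. The oscillating maps are constructed in Section~\ref{S:corr}, and the algebraic condition they require is checked in Section~\ref{S:reg}. Theorems~\ref{T:collapse} and \ref{T:closed} are proved in Section~\ref{S:coll}, and Theorem~\ref{T:parity} in Section~\ref{S:par}. Section~\ref{S:growth} proves Theorem~\ref{T:growth} and can be read independently.

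\section{Collapse on flag manifolds}\label{S:flag}

In this section $H=\T$, its Lie algebra is $\t$, and $\pr$ is the orthogonal projection to $\t$. For a map $u$ into $G$ we write $F(u)=d\pr(u^{-1}du)$. Under $\psi(x)\mapsto\psi(x/\rho)$ the first term of $E^\parallel$ is multiplied by $\rho$ and the second by $\rho^{-1}$. So large derivatives are harmless, provided the curvature decays faster than they grow.

\subsection{Corrugations along a torus}\label{S:corr}

A map into a left orbit $\T c$ has zero curvature. We want to perturb such a map, and this requires the linearized equation to be solvable algebraically. The condition below is an instance of M.~Gromov's regularity for horizontal maps, and the use of fast oscillations goes back to J.~Nash; see \cite{Gr1,Gr2}. We need only three steps of an explicit iteration.

\begin{definition}[Regular elements]
Let $P_1,\dots,P_k\in\t$ and $c\in G$, and set $Y_i:=\Ad(c^{-1})P_i$. We call $c$ regular for $P_1,\dots,P_k$ if the linear map
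$$\mathcal R:\t^\perp\to\t^k,\qquad\mathcal R\xi:=(\pr[Y_1,\xi],\dots,\pr[Y_k,\xi])$$
is onto.
\end{definition}

For $h\in\t$ we have $(h,[Y_i,\xi])=([h,Y_i],\xi)$ and $[h,Y_i]\in\t^\perp$. Hence $c$ is regular if and only if
\begin{equation}\label{dual}
\sum_i[Y_i,h_i]=0,\quad h_i\in\t\qquad\Longrightarrow\qquad h_1=\dots=h_k=0.
\end{equation}

\begin{lemma}[Corrugation]\label{L:corr}
Let $c$ be regular for $P_1,\dots,P_k$. Let $D\subset\R^k$ be the closed unit ball and $v:D\to G$ a smooth map. Assume that outside a compact subset $D_0$ of the interior of $D$ the map $v$ takes values in $\T$ and
\begin{equation}\label{collar}
\pr\Ad(c^{-1})(v^{-1}dv)=0.
\end{equation}
Then for $\lambda\ge1$ there are smooth maps $u_\lambda:D\to G$, equal to $vc$ near $\partial D$ and homotopic to $vc$ relative to $\partial D$, such that
\begin{equation}\label{rates}
|du_\lambda|\le C\lambda,\qquad|F(u_\lambda)|\le C\lambda^{-2},
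\end{equation}
with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Set $\ve:=1/\lambda$ and $\tau(y):=\exp(\sum_iy_iP_i)$ for $y\in\R^k$. Choose a smooth function $\chi$, compactly supported in the interior of $D$ and equal to $1$ near $D_0$. We look for
\begin{equation}\label{ansatz}
u_\lambda(x)=v(x)\,\tau(\lambda\chi(x)x)\,c\,\exp\big(\ve\zeta(x,\lambda x)\big).
\end{equation}
Here $\zeta(x,y)\in\t^\perp$ depends on $\ve$, vanishes for $x\notin D_0$, and has all derivatives in $x,y$ bounded uniformly in $\ve$. Any such map equals $vc$ near $\partial D$ and satisfies the first bound in \eqref{rates}. Scaling $\lambda\chi$ and $\zeta$ to zero gives the required homotopy.

Outside $D_0$ both $v$ and $\tau$ lie in $\T$. There
$$\pr(u_\lambda^{-1}du_\lambda)=\lambda\sum_i(\pr Y_i)\,d(\chi x_i),$$
so $F(u_\lambda)=0$. It remains to treat the region where $\chi=1$.

\smallskip\noindent{\bf The equation.}
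Put
$$Z_i(x,y):=\Ad\big(c^{-1}\tau(y)^{-1}\big)(v^{-1}\partial_iv).$$
All derivatives of $Z_i$ are bounded on $D\times\R^k$. By \eqref{collar}, $\pr Z_i=0$ for $x\notin D_0$. With $\Phi(s):=(1-e^{-s})/s$ and $y=\lambda x$, differentiation of \eqref{ansatz} gives
$$u_\lambda^{-1}\partial_iu_\lambda=e^{-\ve\ad\zeta}(\lambda Y_i+Z_i)+\Phi(\ve\ad\zeta)(\ve\partial_{x_i}\zeta+\partial_{y_i}\zeta).$$
The derivatives of $\zeta$ lie in $\t^\perp$ and are killed by $\pr$. Therefore
\begin{equation}\label{resid}
\pr(u_\lambda^{-1}\partial_iu_\lambda)=\lambda\pr Y_i+r_i,\qquad r:=\mathcal R\zeta+\pr Z+\ve N(\zeta),
\end{equation}
where
\begin{multline*}
\ve N_i(\zeta):=\pr\Big\{\ve^{-1}\big(e^{-\ve\ad\zeta}-1+\ve\ad\zeta\big)Y_i+\big(e^{-\ve\ad\zeta}-1\big)Z_i\\
+\big(\Phi(\ve\ad\zeta)-1\big)(\ve\partial_{x_i}\zeta+\partial_{y_i}\zeta)\Big\}.
\end{multline*}
Each term on the right is divisible by $\ve$. So $N$ is a smooth function of $\ve\in[0,1]$, $Z$, $\zeta$ and the first derivatives of $\zeta$. It vanishes wherever $\zeta$ does. For each $m$ it is Lipschitz from bounded sets of $C^{m+1}(D\times\R^k)$ to $C^m(D\times\R^k)$, uniformly in $\ve$.

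\smallskip\noindent{\bf The iteration.}
Let $\mathcal S$ be a right inverse of $\mathcal R$. Define
$$\zeta^0:=0,\qquad\zeta^{n+1}:=-\mathcal S\big(\pr Z+\ve N(\zeta^n)\big),\quad n=0,1,2.$$
These functions vanish for $x\notin D_0$ and are bounded in every $C^m$. For $n\ge1$,
$$\zeta^{n+1}-\zeta^n=-\ve\,\mathcal S\big(N(\zeta^n)-N(\zeta^{n-1})\big).$$
Hence $\zeta^3-\zeta^2=O(\ve^2)$ in every $C^m$. Taking $\zeta:=\zeta^3$ we get
$$r=\ve\big(N(\zeta^3)-N(\zeta^2)\big)=O(\ve^3)\quad\text{in }C^1(D\times\R^k).$$
The terms $\lambda\pr Y_i$ in \eqref{resid} are constant. So $F(u_\lambda)=d\sum_ir_i(x,\lambda x)\,dx_i=O(\lambda\ve^3)$, which is the second bound in \eqref{rates}.
\end{proof}

\subsection{Regular elements of $SU_N$}\label{S:reg}

For the unitary groups regularity is a condition on the entries of $c$. When $k=N-1$ it is the vanishing of the defect of $c$ in the sense of \cite{TZ}. We need two examples.

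\begin{lemma}\label{L:reg}
Let $\T\subset SU_N$ be the diagonal torus and let $P_1,\dots,P_k\in\t$ be linearly independent. After multiplication by a scalar that makes the determinant $1$, the following unitary matrices are regular:

\noindent{\rm(i)} $c_{jp}=\delta_{jp}+z$, where $z=(i-1)/N$;

\noindent{\rm(ii)} for $N=3$, the matrix $c_{jp}=\omega^{jp}/\sqrt3$, where $\omega=e^{2\pi i/3}$ and $j,p=0,1,2$.
\end{lemma}

\begin{proof}
The matrix in (i) multiplies $(1,\dots,1)$ by $i$ and fixes its orthogonal complement, so it is unitary. The one in (ii) is the Fourier matrix.

Suppose $\sum_l[Y_l,h_l]=0$. Write $P_l=i\diag(s_{l1},\dots,s_{lN})$ and $h_l=i\diag(t_{l1},\dots,t_{lN})$, and set $B_{jp}:=\sum_ls_{lj}t_{lp}$. The rows and columns of the real matrix $B$ sum to zero. The $(p,q)$ entry of our equation reads
\begin{equation}\label{entry}
\sum_j\bar c_{jp}c_{jq}(B_{jq}-B_{jp})=0,\qquad p\ne q.
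\end{equation}

In case (i), $\bar c_{jp}c_{jq}=|z|^2+z\delta_{jp}+\bar z\delta_{jq}$. Thus \eqref{entry} becomes
$$z(B_{pq}-B_{pp})+\bar z(B_{qq}-B_{qp})=0.$$
As $z$ and $\bar z$ are independent over $\R$, each row of $B$ is constant.

In case (ii), the real triple $(B_{jq}-B_{jp})_j$ is orthogonal to a non-trivial character of $\Z_3$, so it is constant in $j$. Its sum is zero, so it vanishes. Again each row of $B$ is constant.

In both cases $B=0$. Since the $P_l$ are independent, all $h_l$ vanish, and \eqref{dual} holds.
\end{proof}

\subsection{Collapsing classes}\label{S:coll}

Projection identifies $\pi_3(G)$ with $\pi_3(G/\T)$. For simple $G$ this group is generated by the inclusion of the $SU_2$ of any long root \cite{Bo}.

\begin{lemma}\label{L:crit}
{\rm(i)} The collapsing classes form a subgroup.

\noindent{\rm(ii)} A class collapses if it contains Lipschitz maps $\psi_\lambda:S^3\to X$, $\lambda\ge1$, with $|d\psi_\lambda|\le C\lambda$ and $|F|\le C\lambda^{-2}$. In particular it collapses if it contains a Lipschitz map with $F=0$.
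\end{lemma}

\begin{proof}
(i) Placing two maps on disjoint balls adds both classes and energies. A reflection of $\R^3$ changes the sign of the class.

(ii) Compose $\psi_\lambda$ with a fixed Lipschitz map $\R^3\to S^3$ of degree one that is constant outside the unit ball. Translate by an element of $G$ to get the right base point, and rescale to the ball of radius $\rho=\lambda^{-3}$. The energy is then $\lesssim\rho\lambda^2+\rho^{-1}\lambda^{-4}=2\lambda^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:collapse}]
We go through the list of simple groups.

\smallskip\noindent{\bf $SU_N$ with $N\ge4$.}
Choose independent $P_1,P_2,P_3\in\t$ and take $c$ from Lemma~\ref{L:reg}(i). Let $v:D^3\to G$ equal $1$ near the boundary and represent a generator of $\pi_3(G)$. The maps $u_\lambda$ of Lemma~\ref{L:corr} are constant near $\partial D^3$ and represent the same generator. By Lemma~\ref{L:crit} every class collapses.

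\smallskip\noindent{\bf Types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $F_4$, $E_6$, $E_7$, $E_8$.}
Each of these root systems contains a closed subsystem $A_3=D_3$ of long roots. The corresponding homomorphism $SU_4\to G$ is an isomorphism on $\pi_3$. It takes the diagonal torus into $\T$ and root spaces to root spaces, so its differential commutes with $\pr$. Composing it with the maps for $SU_4$ preserves \eqref{rates}.

\smallskip\noindent{\bf $G_2$.}
Let $\theta$ be the Chevalley involution, which acts as $-1$ on $\t$. It is an isometry, so its fixed subalgebra lies in $\t^\perp$. Up to conjugacy $G_2$ has only one involutive automorphism. Its fixed subgroup is generated by the $SU_2$'s of a long root and of an orthogonal short root \cite[Ch.~X]{He}. So a conjugate of a long root $SU_2$ has Lie algebra in $\t^\perp$. Its inclusion generates $\pi_3(G)$ and has $F=0$.

\smallskip\noindent{\bf $Sp_n$ with $n\ge2$.}
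We use quaternionic matrices, with $\T$ the complex diagonal ones. Then $\pr$ keeps the $i$-components of the diagonal entries. Let $k\in\{2,3\}$ with $k\le n$. Choose unit quaternions $w_1,\dots,w_k$ with $\sum_jw_ji\bar w_j=0$. This is possible because $wi\bar w$ can be any imaginary unit. The matrix
$$c_{jm}:=k^{-1/2}w_je^{2\pi ijm/k}$$
belongs to $Sp_k\subset Sp_n$. For $q\in Sp_1=S^3$ put $u(q):=qc\in Sp_k$. This map represents $k$ times a generator. With $\xi:=q^{-1}dq$ we have $u^{-1}du=c^*\xi c$, and the $i$-component of each diagonal entry of this $k\times k$ matrix is
$$\frac1k\sum_j(\bar w_j\xi w_j,i)=\frac1k\Big(\xi,\sum_jw_ji\bar w_j\Big)=0.$$
So the class $k$ collapses. For $n=2$ this gives all even classes. For $n\ge3$ it gives $2$ and $3$, and hence all classes.

\smallskip\noindent{\bf $SU_3$.}
The subgroup $SO_3$ has Lie algebra in $\t^\perp$. Its double cover $S^3\to SO_3\subset SU_3$ is the adjoint representation of $SU_2$ and represents $\pm4$. So the fundamental class of $SO_3$ is $\pm2$ in $H_3(SU_3,\Z)\simeq\pi_3(SU_3)$. We make this cycle spherical by attaching a disc with small curvature.

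Take $c$ from Lemma~\ref{L:reg}(ii). Since $|c_{jp}|^2=1/3$, the map $\pr\Ad(c^{-1})$ vanishes on $\t$. For $P:=i\diag(0,1,-1)$ the matrix $Y:=c^{-1}Pc$ has entries
$$Y_{pq}=\tfrac i3\big(\omega^{q-p}-\omega^{2(q-p)}\big).$$
It is real and antisymmetric with eigenvalues $0,\pm i$. Hence $\gamma(s):=\exp(sY)$, $0\le s\le2\pi$, generates $\pi_1(SO_3)$.

As $SU_3$ is simply connected, there is a smooth $v:D^2\to SU_3$ with $v(re^{is})=\exp(sP)$ for $r\ge1/2$. It satisfies \eqref{collar} there. Apply Lemma~\ref{L:corr} with $k=2$ and a basis $P_1,P_2$ of $\t$. The resulting discs $u_\lambda$ have boundary values $\exp(sP)c=c\gamma(s)$.

Let $K:=SO_3\cup_\gamma D^2$. Define $U_\lambda:K\to SU_3$ by $g\mapsto cg$ on $SO_3$ and by $u_\lambda$ on the disc. The complex $K$ is simply connected, so the Hurewicz map $\pi_3(K)\to H_3(K,\Z)$ is onto. Triangulate $SO_3$ and $D^2$ smoothly and compatibly along $\gamma$. Choose a simplicial map $f:S^3\to K$, independent of $\lambda$, with $f_*[S^3]=[SO_3]$.

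The maps $U_\lambda\circ f$ represent $\pm2$, and their derivatives are $O(\lambda)$. Their curvature vanishes on simplices mapped into $SO_3$ and is $O(\lambda^{-2})$ on simplices mapped into the disc. By Lemma~\ref{L:crit} all even classes collapse.

\smallskip
Finally, adding a collapsing class does not change the infimum, so in (ii) all odd classes have the same one. A map of zero energy is constant, so a non-zero collapsing class has no minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closed}]
Fix $m\in M$ and a small $r>0$. Precompose $\psi$ with a map that collapses $B_r(m)$ to $m$, is the identity outside $B_{2r}(m)$, and has Lipschitz constant bounded independently of $r$. The new map is homotopic to $\psi$ and constant on $B_r(m)$. Its energy in $B_{2r}(m)$ is $O(r^3)$.

The manifold $M$ has a cell structure with a single $3$-cell, and $X$ is simply connected. So, up to homotopy, $\varphi$ is obtained from $\psi$ by inserting some $\alpha\in\pi_3(X)$ into $B_r(m)$. By Theorem~\ref{T:collapse} and $G$-invariance this can be done with arbitrarily small Euclidean energy in normal coordinates. That energy is comparable to the energy on $M$. This proves the first claim, and the others follow from it.
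\end{proof}

\subsection{Parity in $SU_3$}\label{S:par}

Here we prove Theorem~\ref{T:parity}. The idea is that zero curvature forces the image cycle to be invariant under a free action of $\Z_2\times\Z_2$. We use integral currents and their slices \cite{Fe}.

\begin{proof}[Proof of Theorem~\ref{T:parity}]
Since $F=0$, the form $a^\parallel$ is exact on $S^3$. So we can choose a lift $u$, with columns $u_1,u_2,u_3$, for which $a=(a_{jk})$ has zero diagonal.

\smallskip\noindent{\bf Ranks.}
The diagonal part of $da+a\wedge a=0$ says that
$$ia_{12}\wedge\bar a_{12}=ia_{23}\wedge\bar a_{23}=ia_{31}\wedge\bar a_{31}=:\beta.$$
Where $\beta\ne0$, all entries of $a$ vanish on the kernel of $\beta$, so $du$ has rank two. Hence at a point where $du$ has rank three we have $\beta=0$. There $a_{21},a_{31},a_{32}$ are complex multiples of three independent real covectors. Since $du_1=u_2a_{21}+u_3a_{31}$, at such a point
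\begin{equation}\label{plane}
\operatorname{Im}du_1=\R e^{i\theta}u_2\oplus\R e^{i\theta'}u_3
\end{equation}
for some $\theta,\theta'$. In particular $du_1$ has rank at most two everywhere.

\smallskip\noindent{\bf Slices.}
Let $p:\C^3\to\R^2$ be the projection to two real coordinates. Let $\gamma$ be a component of a regular fiber of $p\circ u_1$. Near $\gamma$ the map $u_1$ has constant rank two, so it factors locally through $p\circ u_1$. Thus both $u_1$ and the plane $\Lambda:=\operatorname{Im}du_1$ are constant along $\gamma$.

Suppose that $u$ is not constant on $\gamma$. At the points where $u\circ\gamma$ has non-zero velocity, $du$ has rank three. These are exactly the points where the line $[u_2]$ moves in the projective line of $u_1^\perp$. By \eqref{plane} the Hermitian product is real on $\Lambda$, and at such points $[u_2]$ lies on the circle $C:=\{[w]:0\ne w\in\Lambda\}$. So $[u_2]$ is stationary off $C$, and by connectedness it stays on $C$ all along $\gamma$.

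Because $a_{22}=0$, the vector $u_2$ is a horizontal lift of this curve in the Hopf bundle. It therefore stays on the unit circle of $e^{i\theta_0}\Lambda$ for one fixed $\theta_0$. Hence $u_\#[\gamma]$ is an integer multiple of a single circle in $SU_3$. Right multiplication by $\sigma:=\diag(1,-1,-1)$ rotates that circle by $\pi$, and so preserves $u_\#[\gamma]$.

\smallskip\noindent{\bf Invariance.}
Put $\Sigma:=u_\#[S^3]$ and let $\kappa:SU_3\to\C^3$ be the first column. We have shown that for each $p$ almost all slices of $\Sigma-\sigma_\#\Sigma$ by $p\circ\kappa$ vanish. So $d\kappa$ has rank less than two on almost all tangent planes of this rectifiable current. But by \eqref{plane} it has rank two on almost all tangent planes of $\Sigma$ and of $\sigma_\#\Sigma$. Thus $\sigma_\#\Sigma=\Sigma$. The same argument with the other columns shows that $\Sigma$ is invariant under the group $\Gamma\simeq\Z_2\times\Z_2$ of real diagonal matrices in $SU_3$.

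\smallskip\noindent{\bf Parity.}
Since $\Gamma$ acts freely, $\Sigma$ is the full preimage of an integral cycle $\Sigma'$ under the covering $\pi:SU_3\to SU_3/\Gamma$. So $\pi_\#\Sigma=4\Sigma'$. Let $x$ generate $H^3(SU_3,\Z)$. The groups $H^1$ and $H^2$ of $SU_3$ vanish. So in the spectral sequence of the covering the only differential on $x$ takes values in $H^4(\Gamma,\Z)$, which is annihilated by $2$. Hence $2x=\pi^*y$ for an integral class $y$, and
$$\langle x,\Sigma\rangle=\tfrac12\langle y,4\Sigma'\rangle=2\langle y,\Sigma'\rangle.\qedhere$$
\end{proof}

\section{Growth on homogeneous spaces}\label{S:growth}

We return to general $G/H$ and the full functional \eqref{full}. Each real charge splits into a local term and an Abelian helicity, and these produce the two powers in \eqref{law}. For $SU_3/\T$ the splitting is the formula of \cite{Ki,AS}. The analogy between such splittings and fractional powers of Sobolev energies is developed in \cite{HR}.

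\subsection{Charges}

Since $\pi_2(H)=0$ and $H$ is connected, every map $\psi$ on $\R^3$ has a lift $u$ equal to $1$ outside a compact set. Moreover, $\pi_3(X)=\pi_3(G)/\operatorname{Im}\pi_3(H)$. For an invariant symmetric bilinear form $b$ on $\g$ and a $\g$-valued $1$-form $A$ set
$$\CS_b(A):=b(A\wedge dA)+\tfrac23b\big(A\wedge(A\wedge A)\big),\qquad q_b(u):=\int\CS_b(a).$$
On a simple group $\CS_b(g^{-1}dg)$ is a multiple of the Cartan $3$-form, non-zero when $b\ne0$. Hence $b\mapsto q_b$ identifies the space of all such $b$ with the dual of $\pi_3(G)\otimes\R$. Recall that $\pi_3(G)$ is a free Abelian group.

Expanding $a=a^\parallel+a^\perp$ gives
\begin{multline*}
\CS_b(a)=\CS_b(a^\parallel)+2b(a^\perp\wedge F)+b\big(a^\perp\wedge(da^\perp+[a^\parallel,a^\perp])\big)\\
+\tfrac23b\big(a^\perp\wedge(a^\perp\wedge a^\perp)\big)+d\,b(a^\perp\wedge a^\parallel).
\end{multline*}
By flatness $da^\perp+[a^\parallel,a^\perp]=-F-a^\perp\wedge a^\perp$. Therefore
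\begin{equation}\label{split}
\CS_b(a)=\CS_b(a^\parallel)+\psi^*c_b+d\,b(a^\perp\wedge a^\parallel),
\end{equation}
where the invariant $3$-form $c_b$ on $X$ is defined by
$$\psi^*c_b:=b(a^\perp\wedge F)-\tfrac13b\big(a^\perp\wedge(a^\perp\wedge a^\perp)\big).$$
All terms of \eqref{split} are pullbacks of smooth forms on $G$, so it can be integrated for Lipschitz lifts.

Write $\h=\z\oplus\h'$, where $\z$ is the center and $\h'=[\h,\h]$. Invariance gives $b(\z,\h')=0$. Let $\B$ be the space of forms $b$ that vanish on $\h'\times\h'$, and $\B_0\subset\B$ the space of those that vanish on $\h\times\h$.

\begin{lemma}\label{L:charge}
{\rm(i)} The charges $q_b$ identify $\B$ with the dual of $\pi_3(X)\otimes\R$. For $b\in\B$,
\begin{equation}\label{charge}
q_b=\int b(a_\z\wedge da_\z)+\int\psi^*c_b,\qquad da_\z=F_\z,
\end{equation}
where the subscript denotes the $\z$-component.

\noindent{\rm(ii)} The kernel of $\Hur$ is the annihilator of $\B_0$. It is spanned by the classes $f\circ\eta$, where $f:S^2\to X$ and $\eta:S^3\to S^2$ is the Hopf map.
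\end{lemma}

\begin{proof}
(i) The group $\pi_3(H)$ has one generator for each simple ideal of $\h'$. The charge $q_b$ vanishes on this generator exactly when $b$ vanishes on the ideal. For $b\in\B$ we have $\CS_b(a^\parallel)=b(a_\z\wedge da_\z)$, so \eqref{charge} follows from \eqref{split}.

(ii) The form $F_\z$ is the pullback of a closed $\z$-valued $2$-form $\Omega_\z$ on $X$. For a smooth $f$ put $v(f):=\int_{S^2}f^*\Omega_\z$. Under $\pi_2(X)\simeq\pi_1(H)$ this is the integral of $(h^{-1}dh)_\z$ over the corresponding loop. So the vectors $v(f)$ form a subgroup that spans $\z$.

Write $f^*\Omega_\z=v(f)\mu+d\nu$, where $\mu$ is an area form of total mass $1$. Write $\eta^*\mu=d\varkappa$, with the orientation chosen so that $\int\varkappa\wedge d\varkappa=1$. For $\psi=f\circ\eta$ we may replace $a_\z$ in \eqref{charge} by $v(f)\varkappa+\eta^*\nu$, since the two have the same differential. All $3$-forms pulled back from $S^2$ vanish. After an integration by parts we obtain
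$$q_b(f\circ\eta)=b\big(v(f),v(f)\big).$$
By polarization, $b\in\B$ annihilates all $f\circ\eta$ if and only if $b\in\B_0$. So these classes span the annihilator of $\B_0$. They lie in the kernel of $\Hur$ because $H_3(S^2)=0$.

Conversely, let $b\in\B_0$. Applied to the identity map of $G$, formula \eqref{split} shows that $c_b$ is closed. Then \eqref{charge} reads $q_b(\alpha)=\langle[c_b],\Hur\alpha\rangle$. So $\B_0$ annihilates the kernel of $\Hur$.
\end{proof}

\subsection{Lower bounds}

All the estimates go through the scale-invariant quantity
$$J(\psi):=\int|a^\perp|\,|a^\perp\wedge a^\perp|\,dx\lesssim E(\psi).$$
By \eqref{curv} we have $|F|\lesssim|a^\perp\wedge a^\perp|\lesssim|a^\perp|^2$. Hence
\begin{equation}\label{J}
\int|\psi^*c_b|\lesssim J,\qquad\|F\|_{L^{3/2}}^{3/2}\lesssim J.
\end{equation}
The first of these is what fails when only $F$ is controlled.

Real charges do not see torsion classes. To treat them we use the following result \cite{Ul}, \cite[Theorem 6.1]{We}.

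\begin{theorem*}[Uhlenbeck gauge theorem]
There are $\delta,C>0$ with the following property. Let $A$ be a smooth $\h$-valued connection on the closed unit ball $B\subset\R^3$ with $\|F_A\|_{L^{3/2}}<\delta$. Then for some $w\in W^{2,2}(B,H)$ the connection $A^w=w^{-1}Aw+w^{-1}dw$ satisfies $\|A^w\|_{W^{1,3/2}}\le C\|F_A\|_{L^{3/2}}$.
\end{theorem*}

\begin{lemma}[Energy gap]\label{L:gap}
If $J(\psi)$ is sufficiently small then $\psi$ is nullhomotopic.
\end{lemma}

\begin{proof}
Below, ``small'' means tending to zero with $J$. We may assume that $u$ is smooth and, after scaling, that $u=1$ for $|x|\ge1/2$. Apply the gauge theorem to $A=a^\parallel$. By \eqref{J} and the Sobolev inequality, $A^w$ is small in $L^3(B)$. This persists when $w$ is approximated in $W^{2,2}$ by a smooth map, so we take $w$ smooth.

For $1/2<|x|<1$ we have $A^w=w^{-1}dw$. So $dw$ is small in $L^3$ on some sphere $|x|=\rho$ in this shell. By Morrey's inequality $w$ is uniformly close to a constant on that sphere. After multiplying $w$ on the right by a constant we can write $w=\exp\xi$ there, with $\xi\in\h$ small in $W^{1,3}$. Define
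$$\tilde u(x):=\begin{cases}u(x)w(x),&|x|\le\rho,\\ \exp\big((2-|x|/\rho)\,\xi(\rho x/|x|)\big),&\rho\le|x|\le2\rho,\\ 1,&|x|\ge2\rho.\end{cases}$$
This is a Lipschitz lift of $\psi$ with $\tilde a^\parallel$ small in $L^3(\R^3)$.

For any $b$ we have $\CS_b(A)=b(A\wedge F_A)-\frac13b(A\wedge(A\wedge A))$. So \eqref{split} and \eqref{J} give
$$|q_b(\tilde u)|\lesssim\|\tilde a^\parallel\|_{L^3}\|F\|_{L^{3/2}}+\|\tilde a^\parallel\|_{L^3}^3+J.$$
Thus the class of $\tilde u$ is small in $\pi_3(G)\otimes\R$. As $\pi_3(G)$ is a lattice in this space, the class is zero. Hence so is the class of $\psi$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{T:growth}]
In the first integral of \eqref{charge} we may replace the undifferentiated $a_\z$ by the Biot-Savart potential of $F_\z$. By the Hardy-Littlewood-Sobolev inequality this potential has $L^3$ norm $\lesssim\|F\|_{L^{3/2}}$. As in \cite{VK}, it follows that
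$$\Big|\int b(a_\z\wedge da_\z)\Big|\lesssim\|F\|_{L^{3/2}}^2.$$
This integral vanishes for $b\in\B_0$. Let $b$ run over bases of $\B_0$ and of $\B$. Then Lemma~\ref{L:charge} and \eqref{J} yield
$$|\Hur\alpha|\lesssim E,\qquad|\alpha|\lesssim E+E^{4/3}.$$
For $\alpha\ne0$ we also have $1\lesssim E$ by Lemma~\ref{L:gap}. Together these give the lower bound in \eqref{law}.

If $\psi$ is constant outside $\Omega$, then $\|F\|_{L^{3/2}}^2\le|\Omega|^{1/3}\|F\|_{L^2}^2\lesssim E$. In this case we get $1+|\alpha|\lesssim E$.
\end{proof}

\subsection{Upper bounds}

The construction for multiples of the Hopf map is the known one for $S^2$; see \cite{Ri,LY}.

\begin{lemma}\label{L:size}
Every $\alpha\in\pi_3(X)$ contains a map with Lipschitz constant $\lesssim1$ that is constant outside a ball of volume $\lesssim V(\alpha):=1+|\alpha|^{3/4}+|\Hur\alpha|$.
\end{lemma}

\begin{proof}
Fix $n:\R^3\to S^2$ of Hopf invariant one, constant outside the unit ball. Let $R_d:S^2\to S^2$ be a based map of degree $d$ with Lipschitz constant $\lesssim\sqrt d$. It is obtained by wrapping each of $d$ disjoint discs of radius $\asymp d^{-1/2}$ around the sphere. The map $R_d(n(x/\sqrt d))$ has Hopf invariant $d^2$ and bounded Lipschitz constant. It is constant outside a ball of volume $\asymp d^{3/2}$.

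Every positive integer is a sum of four squares, and a reflection reverses the sign. So for fixed $f:S^2\to X$ the class $k[f\circ\eta]$ is realized with bounded Lipschitz constant in volume $\lesssim|k|^{3/4}$. Also, $l$ times any fixed class is realized in volume $\lesssim|l|$ by a cubic array of copies.

By Lemma~\ref{L:charge}(ii) we can choose classes $\beta_j=[f_j\circ\eta]$ that form a basis of the kernel of $\Hur$. Complete them by classes $\alpha_i$ to a basis of $\pi_3(X)\otimes\R$. Together they generate a subgroup of finite index in $\pi_3(X)$. Hence
$$\alpha=\sum_jk_j\beta_j+\sum_il_i\alpha_i+\alpha_0,$$
with $\alpha_0$ in a fixed finite set, $|k_j|\lesssim1+|\alpha|$ and $|l_i|\lesssim1+|\Hur\alpha|$. Place representatives of these boundedly many summands side by side.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{T:growth}]
The map of Lemma~\ref{L:size} has bounded energy density, so $I(\alpha)\lesssim V(\alpha)$. Rescaled into a fixed ball in $\Omega$, it has Lipschitz constant $\lesssim V(\alpha)^{1/3}$. So $I_\Omega(\alpha)\lesssim V(\alpha)^{4/3}$.
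\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:simple}]
For simple $G$ every $b$ is a multiple of the definite Killing form. So $\B=0$ unless $H$ is Abelian, and $\B_0=0$ unless $H$ is trivial. The first three claims follow from Lemma~\ref{L:charge} and \eqref{law}.

Now let $G=SU_N$ and let $e_i$ be an orthonormal basis of $\t$. Up to positive coupling constants, the static form of the action in \cite[(33)]{FN} is
$$E_c=\int\sum_i|dm_i|^2+\sum_i|dm_i\wedge dm_i|^2\,dx,\qquad m_i:=\Ad(u)e_i.$$
Put $D_i:=\ad e_i$, so that $dm_i=-\Ad(u)D_ia^\perp$. All roots have the same length. So $\sum_iD_i^2$ is a negative constant $-\ell$ on $\t^\perp$ and zero on $\t$, and $\sum_i|dm_i|^2\asymp|a^\perp|^2$. Apply $\sum_iD_i^2$ to $[\xi,\xi']$ with $\xi,\xi'\in\t^\perp$. The Leibniz rule gives
$$\sum_i[D_i\xi,D_i\xi']=\ell\,[\xi,\xi']^\parallel+\tfrac\ell2\,[\xi,\xi']^\perp.$$
Hence $|a^\perp\wedge a^\perp|\lesssim\sum_i|dm_i\wedge dm_i|$ and $E\lesssim E_c$. This is the lower bound. The upper bound follows from Lemma~\ref{L:size} as before.
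\end{proof}

\section*{Conclusions}

On $S^2$ the Lie bracket, the commutator and the Kirillov form all give the same quartic term. In higher rank they do not. The charge then contains the local term $\int\psi^*c_b$, which the first two control and the third does not. Theorem~\ref{T:collapse} shows that the whole charge can be moved into this term at no cost, except possibly for its parity in two groups. A flag manifold model with topologically protected knots in every charge therefore needs more than the Kirillov forms, and by Corollary~\ref{C:simple} the original commutator action has enough.

The most interesting case left open is that of odd charges for $SU_3$. Theorem~\ref{T:parity} suggests the following.

\begin{conjecture}
On $SU_3/\T$ the common infimum of $E^\parallel$ over the odd classes is positive.
\end{conjecture}

If this is true, the $SU_3$ model has a conserved charge with values in $\Z_2$. Our proof of Theorem~\ref{T:parity} uses the constant rank theorem, and we have not been able to make it quantitative. For $Sp_2$ we know neither a parity obstruction nor a collapsing odd class.

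The solutions of charge $4n$ in \cite{AS} lie in collapsing classes, so they are not minimizers. Whether they are metastable is a separate question. For the full functional, Theorem~\ref{T:growth} supplies the energy gap and the sublinear growth on which the method of \cite{LY} rests, but we do not prove existence of minimizers on $\R^3$ here. On bounded domains the exact power remains to be found when $\Hur\alpha\ne0$.

\begin{thebibliography}{Ko2}
\bibitem[AS]{AS} Y.~Amari, N.~Sawado, \emph{$SU(3)$ knot solitons: Hopfions in the $F_2$ Skyrme-Faddeev-Niemi model}, Phys. Lett. B 784 (2018), arXiv:1805.10008.
\bibitem[Bo]{Bo} R.~Bott, \emph{An application of the Morse theory to the topology of Lie groups}, Bull. Soc. Math. France 84 (1956).
\bibitem[FN]{FN} L.~Faddeev, A.~Niemi, \emph{Partial duality in $SU(N)$ Yang-Mills theory}, Phys. Lett. B 449 (1999), hep-th/9812090.
\bibitem[Fe]{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
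\bibitem[GP]{GP} C.~Gorodski, F.~Podest\`a, \emph{Tight Lagrangian homology spheres in compact homogeneous K\"ahler manifolds}, arXiv:1308.3670.
\bibitem[Gr1]{Gr1} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem[Gr2]{Gr2} M.~Gromov, \emph{Carnot-Carath\'eodory spaces seen from within}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996.
\bibitem[HR]{HR} R.~Hardt, T.~Rivi\`ere, \emph{Connecting rational homotopy type singularities}, Acta Math. 200 (2008).
\bibitem[He]{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem[Ki]{Ki} M.~Kisielowski, \emph{Integral expression for a topological charge in the Faddeev-Niemi non-linear sigma model}, arXiv:1311.2060.
\bibitem[Ko1]{Ko1} S.~Koshkin, \emph{Homogeneous spaces and Faddeev-Skyrme models}, Ph.D. thesis, Kansas State University, 2006, math-ph/0608042.
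\bibitem[Ko2]{Ko2} S.~Koshkin, \emph{Gauge theory of Faddeev-Skyrme functionals}, arXiv:0907.0899.
\bibitem[LY]{LY} F.~Lin, Y.~Yang, \emph{Existence of energy minimizers as stable knotted solitons in the Faddeev model}, Comm. Math. Phys. 249 (2004).
\bibitem[Ri]{Ri} T.~Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$}, Comm. Anal. Geom. 6 (1998).
\bibitem[Sh]{Sh} S.~Shabanov, \emph{On a low energy bound in a class of chiral field theories with solitons}, J. Math. Phys. 43 (2002), hep-th/0202146.
\bibitem[TZ]{TZ} W.~Tadej, K.~\.Zyczkowski, \emph{Defect of a unitary matrix}, Linear Algebra Appl. 429 (2008).
\bibitem[Ul]{Ul} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).
\bibitem[VK]{VK} A.~Vakulenko, L.~Kapitansky, \emph{Stability of solitons in $S^2$ in the nonlinear $\sigma$-model}, Sov. Phys. Dokl. 24 (1979).
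\bibitem[We]{We} K.~Wehrheim, \emph{Uhlenbeck Compactness}, European Mathematical Society, 2004.
\end{thebibliography}

\end{document}
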